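\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\E}{E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\pn}[2]{\bigl\lVert #1 \bigr\rVert_{#2}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{A Short Analysis of the Sparse Johnson-Lindenstrauss Transform\\ using a Sparse Gaussian Vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Houen and Thorup (ICALP 2023) proved that the \emph{Sparse Johnson-Lindenstrauss Transform} achieves distortion $1+\eps$ with failure probability $\delta$, using $O(\eps^{-2}\log 1/\delta)$ rows and $O(\eps^{-1}\log 1/\delta)$ non-zeros per column, even if its hash function is not highly independent. It is enough that the hash function can be decoupled and is strongly concentrated.
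We give a short, self-contained proof of their theorem, with the same hypotheses and the same explicit constants.
The key step is to compute the moment of one inner product, between the hashed vector and an independent \emph{sparse Gaussian vector}, in two ways. This replaces the net argument, both union bounds, and most of the case analysis of the original proof.
\end{abstract}

\section{Introduction}

Many algorithms for high-dimensional data begin by moving the data to a space of much smaller dimension. For Euclidean distances, this step is justified by the following classical result.

\begin{lemma}[\cite{JL84}]
Let $0<\eps<1$. Every set of $n$ points in $\R^u$ can be mapped linearly into $\R^m$, with $m=O(\eps^{-2}\log n)$, so that each pairwise distance changes by a factor between $1-\eps$ and $1+\eps$.
\end{lemma}

The usual proof exhibits a random matrix $A\in\R^{m\times u}$, with $m=O(\eps^{-2}\log 1/\delta)$, that keeps the squared length of any fixed unit vector within $1\pm\eps$ except with probability $\delta$.

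\paragraph*{Sparse Johnson-Lindenstrauss Transform.}
The cost of applying $A$ is governed by the number $s$ of non-zero entries in a column. After work of Achlioptas~\cite{Ach03} and of Dasgupta, Kumar, and Sarl\'os~\cite{DKS10}, Kane and Nelson~\cite{KN14} showed that $s=O(\eps^{-1}\log 1/\delta)$ can be achieved without increasing the order of $m$.

\paragraph*{Using Hashing.}
For large $u$, the entries of $A$ are generated on demand by a hash function, which Kane and Nelson take to be $\Omega(\log 1/\delta)$-wise independent. With fast schemes such as Mixed Tabulation~\cite{DKRT15} in mind, Houen and Thorup~\cite{HT23} replaced independence by two weaker properties: a \emph{decoupling-decomposition} and \emph{strong concentration}. Short proofs are known in the independent setting~\cite{CJN18}, but the proof in~\cite{HT23} is considerably more involved. We therefore ask:
\begin{center}
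\emph{Can the analysis stay short when independence is given up?}
\end{center}

\paragraph*{Our Contributions.}
We show that it can, by reproving the main theorem of~\cite{HT23} (Theorem~6 in the arXiv version) with its constants unchanged.

As in~\cite{HT23}, we separate the heavy bins from the light ones. The work lies in what comes next. Houen and Thorup bound the heavy bins by a union bound over supports and a net within each support. They bound the largest light bin by a second union bound, over supports and signs. They then combine these estimates through a moment inequality from~\cite{HT22}, and altogether they distinguish five parameter ranges.

Here one quantity controls both kinds of bins, and we bound it by testing against a sparse Gaussian vector (Lemma~\ref{lem:gaussian}). A single case distinction remains, and it mirrors one in the definition of strong concentration. The proof occupies Section~\ref{sec:analysis} and uses no result of~\cite{HT22,HT23}. Verifying the hypotheses for a particular hash function, as~\cite{HT23} does for Mixed Tabulation, is a separate task that we do not revisit.

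\subsection{Sparse Johnson-Lindenstrauss Transform}

Write $[n]=\{0,\dots,n-1\}$. The $m$ rows of $A$ are divided into $s$ blocks of $m/s\ge2$ rows, and we index them by the \emph{bins} $(i,j)\in[s]\times[m/s]$. The matrix is determined by a random hash function $h\colon[s]\times[u]\to[m/s]$ and a random sign function $\sigma\colon[s]\times[u]\to\{-1,1\}$. Column $x$ has the entry $\sigma(i,x)/\sqrt s$ in row $(i,h(i,x))$ for each $i\in[s]$, and is zero elsewhere.

More generally, for a pair $(h,\sigma)$ defined on $[s]\times U$ and a vector $w\in\R^U$, we define the \emph{load vector} $a\in\R^m$ of $w$ by
\[
a_{ij}=\sum_{x\in U}\sigma(i,x)\,[h(i,x)=j]\,w_x ,
\]
where the bracket is the indicator of the event inside it. For $U=[u]$ we have $Aw=a/\sqrt s$.

\section{Related Work}

\paragraph*{Simple Analyses.}
Cohen, Jayram, and Nelson~\cite{CJN18} gave two short proofs of the result of Kane and Nelson, one through the Hanson-Wright inequality and one through decoupling and moment generating functions. Further analyses are due to Li~\cite{Li24} and Sk\'orski~\cite{Sko24}. All of these use independence between the columns, so they do not give the theorem considered here. The only earlier proof of that theorem that we know of is the one in~\cite{HT23}. From it we take the definitions, the reduction to a decoupled inner product, the split into heavy and light bins, and the use of the maximum load when the moment is small.

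\paragraph*{Weak and Strong Moments.}
Lemma~\ref{lem:gaussian} bounds the moment of a norm of a random vector by the moments of its linear forms. For the Euclidean norm, doing this by averaging over a dense Gaussian vector is classical. It gives the order of the $p$-summing constant of Euclidean space, which Gordon~\cite{Gor69} computed, and Gaussian averaging is also used in the short proof of Paouris' inequality~\cite{ALLOPT14}. See~\cite{LN19} for general norms. To bound a moment from below by forcing a favourable event on the largest coordinates is likewise a standard device for Rademacher sums~\cite{MS90,Hit93}. Our lemma combines these two ideas. What makes it fit the present problem is the choice of the density $(s/m)^2$ for the Gaussian vector.

\subsection{Preliminaries}

Logarithms are natural, and throughout we put
\[
q=s/m\le\tfrac12,\qquad \ell=\log(m/s)>\tfrac23 .
\]
For a random variable $X$ we write $\lVert X\rVert_p=(\E\abs X^p)^{1/p}$. Norms of vectors are written with single bars, as in $\abs v_2$ and $\abs v_\infty$. The vector $v_J$ agrees with $v$ on $J$ and is zero elsewhere, and
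\[
\abs v_{(k)}=\max_{\abs J\le k}\abs{v_J}_2
\]
is the Euclidean norm of the $k$ largest coordinates of $v$.

The hypotheses of the theorem involve the following function.

\begin{definition}[\cite{HT22}]
For $p\ge2$, let
\[
\Psi_p(M,\tau^2)=
\begin{cases}
\bigl(\tau^2/(pM^2)\bigr)^{1/p}M & \text{if } p<\log(pM^2/\tau^2),\\[2pt]
\frac12\sqrt p\,\tau & \text{if } p<e^2\tau^2/M^2,\\[2pt]
pM\big/\bigl(e\log(pM^2/\tau^2)\bigr) & \text{otherwise.}
\end{cases}
\]
\end{definition}

The value in the first case is at most $M/e$, and the logarithm in the third case is at least $2$. Hence
\begin{equation}\label{eq:psi}
\Psi_p(M,\tau^2)\le \frac{pM}{2e}+\frac{\sqrt p\,\tau}{2},
\end{equation}
and this is all we use about $\Psi_p$.

We also use the standard lower bound on the moments of a standard Gaussian variable $G$. For $p\ge2$, Stirling's inequality $\Gamma(z)\ge\sqrt{2\pi}\,z^{z-1/2}e^{-z}$ gives
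\begin{equation}\label{eq:gauss}
\E\abs G^p=\frac{2^{p/2}}{\sqrt\pi}\,\Gamma\Bigl(\frac{p+1}2\Bigr)
\ge\sqrt{\frac2e}\Bigl(1+\frac1p\Bigr)^{p/2}\Bigl(\frac pe\Bigr)^{p/2}
\ge\Bigl(\frac pe\Bigr)^{p/2}.
\end{equation}

\section{Overview of the New Analysis}

Fix a unit vector $w\in\R^u$. We want to bound the probability that
\[
Z=\abs{Aw}_2^2-1
\]
is at least $\eps$ in absolute value. Decoupling reduces this to bounding $\lVert\ip ab\rVert_p$ for $p=\log1/\delta$, where $a$ and $b$ are two load vectors and $a$ remains concentrated when $b$ is fixed. Ignoring constants, the bound we need is $\sqrt{p^2+ps^2/m}$.

Fix $b$, call its $k\approx p/\ell$ largest coordinates heavy, and let $\rho$ be their root mean square. The heavy part has Euclidean norm $\sqrt k\rho$, and every light coordinate is at most $\rho$ in absolute value. The concentration of $a$ then bounds the contribution of either part by about $p\rho$, up to a harmless variance term. So it suffices to show that $\rho^2$ is about $1+s^2/(mp)$ at most.

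The heavy positions are random, and we avoid enumerating them by guessing. Let $g$ be a Gaussian vector in which each coordinate is kept with probability $q^2$, and set to zero otherwise. All heavy positions are kept with probability $q^{2k}\ge e^{-2p}$, and this costs only a factor $e^2$ in a $p$-norm. Thus $\ip gb$ detects $\rho$. On the other hand, if we fix $g$, then the concentration of $b$ bounds $\ip gb$ in terms of $\abs g_2$. Finally, $\E\abs g_2^2=mq^2=s^2/m$ is precisely the term that we can afford.

\section{Technical Results}

We now state the two hypotheses of~\cite{HT23} in terms of load vectors, followed by the theorem.

\paragraph*{Decoupling.}
The first hypothesis allows $Z$ to be replaced by a sum of inner products.

\begin{definition}[Decoupling-decomposition]
Let $p\ge2$, $L\ge1$, and $0\le\gamma\le1$. A family $(U_\alpha)$ of possibly random subsets of $[u]$ is a \emph{$(p,L,\gamma)$-decoupling-decomposition} of $(h,\sigma)$ for a property $P$ if, for each $\alpha$, there are identically distributed pairs $(h_\alpha,\sigma_\alpha)$ and $(h'_\alpha,\sigma'_\alpha)$ on $[s]\times U_\alpha$ such that the following hold.
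\begin{enumerate}
\item Conditioned on $U_\alpha$ and $(h'_\alpha,\sigma'_\alpha)$, the pair $(h_\alpha,\sigma_\alpha)$ has property $P$.
\item Let $a_\alpha$ and $b_\alpha$ be the load vectors of $(w_x)_{x\in U_\alpha}$ under the two pairs, and let $N_\alpha$ be the $p$-norm of $\ip{a_\alpha}{b_\alpha}$ given $U_\alpha$. Then
\begin{equation}\label{eq:decoupling}
\Pr[\abs Z\ge\eps]\le\E\Bigl[\Bigl(\frac{L}{\eps s}\sum_\alpha N_\alpha\Bigr)^p\Bigr]+\gamma .
\end{equation}
\end{enumerate}
\end{definition}

For deterministic sets the expectation in~\eqref{eq:decoupling} does nothing. For random sets we have made explicit that the norms are taken with $U_\alpha$ fixed, which is how they are used in the proof in~\cite{HT23}.\footnote{With unconditional norms the hypothesis would be empty. Take $U_\alpha=[u]$ for one uniformly random $\alpha\in[n]$, take all other sets empty, and use independent fully random pairs. Each key lies in one set, but the sum of the norms grows like $n^{1-1/p}$, so the inequality would hold for every $(h,\sigma)$.} We will bound $\sum_\alpha N_\alpha$ for every outcome of the sets, so one may equally well require the inequality outcome by outcome.

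\paragraph*{Strong Concentration.}
The second hypothesis consists of four moment bounds for a single load vector.

\begin{definition}[Strong concentration]
Let $p\ge2$ and $L\ge1$.\footnote{The normalization $L\ge1$ is implicit in~\cite{HT23}, and the theorem needs some such convention. For $u=m=2$ and $s=1$, a fully random pair satisfies \eqref{eq:c1}--\eqref{eq:c4} with $L=30/p$ when $p$ is large. Conditions 3 and 4 of Theorem~\ref{thm:main} would then hold for large $p$, although $\abs Z=1$ with probability $1/2$ for $w=(1,1)/\sqrt2$.} A pair $(h,\sigma)$ on $[s]\times U$ is \emph{$(p,L)$-strongly concentrated} if, for every $w\in\R^U$ with load vector $a$ and every $v\in\R^m$,
\begin{align}
\pn{\ip va}p&\le\Psi_p\bigl(L\abs v_\infty\abs w_\infty,\;Lq\abs v_2^2\abs w_2^2\bigr),\label{eq:c1}\\
\pn{\ip va}p&\le\sqrt{Lp/\ell}\;\abs v_2\abs w_2,\label{eq:c2}\\
\pn{\abs a_2^2}{p/2}&\le L\max\{s,\,p/\ell\}\,\abs w_2^2,\label{eq:c3}\\
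\pn{\abs a_\infty}p&\le e\sqrt{L(\log m)/\ell}\;\abs w_2\qquad\text{provided that }p\le\log m.\label{eq:c4}
\end{align}
\end{definition}

\paragraph*{The Main Result.}
Together, the two hypotheses give the guarantee of Kane and Nelson.

\begin{theorem}[Houen and Thorup~\cite{HT23}]\label{thm:main}
Let $0<\eps,\delta<1$ and $p=\log1/\delta$. Suppose that the pair $(h,\sigma)$ defining $A$ and the numbers $L_1,L_2,L_3$ and $0\le\gamma<1$ satisfy the following.
\begin{enumerate}
\item $(h,\sigma)$ has a $(p,L_1,\gamma)$-decoupling-decomposition $(U_\alpha)$ for $(p,L_2)$-strong concentration.
\item $\sum_\alpha\sum_{x\in U_\alpha}w_x^2\le L_3\abs w_2^2$ for every $w\in\R^u$.
\item $m\ge16e^7L_1^2L_2^3L_3^2\cdot\eps^{-2}p$.
\item $s\ge64e^3L_1L_2^{3/2}L_3\cdot\eps^{-1}p$.
\end{enumerate}
Then $\Pr[\abs Z\ge\eps]\le\delta+\gamma$.
\end{theorem}

The theorem follows from a bound on one decoupled inner product.

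\begin{lemma}\label{lem:main}
Let $a$ and $b$ be the load vectors of $w\in\R^U$ under pairs $(h,\sigma)$ and $(h',\sigma')$, respectively. Suppose that $(h',\sigma')$ is $(p,L)$-strongly concentrated, and that $(h,\sigma)$ is $(p,L)$-strongly concentrated conditioned on $(h',\sigma')$. Then
\[
\pn{\ip ab}p\le43\,L^{3/2}\sqrt{p^2+ps^2/m}\;\abs w_2^2 .
\]
\end{lemma}

The corresponding lemma of~\cite{HT23} has a finer bound, which is smaller by a logarithmic factor in some ranges. We do not recover that refinement, and Theorem~\ref{thm:main} does not depend on it.

\section{Analysis of the Sparse Johnson-Lindenstrauss Transform}\label{sec:analysis}

We first deduce the theorem from Lemma~\ref{lem:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\alpha$ and condition on $U_\alpha$. The two pairs remain identically distributed, since each of them determines its domain. Conditions \eqref{eq:c1}--\eqref{eq:c4} are upper bounds on expectations, so they are preserved when we average over $(h'_\alpha,\sigma'_\alpha)$. Hence $(h_\alpha,\sigma_\alpha)$ is $(p,L_2)$-strongly concentrated, and therefore so is $(h'_\alpha,\sigma'_\alpha)$. Lemma~\ref{lem:main} thus bounds each $N_\alpha$. Summing over $\alpha$ with condition 2, and then using conditions 3 and 4, we get
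\[
\frac{L_1}{\eps s}\sum_\alpha N_\alpha
\le\frac{43L_1L_2^{3/2}L_3}{\eps}\Bigl(\frac ps+\sqrt{\frac pm}\Bigr)
\le43\Bigl(\frac1{64e^3}+\frac1{4e^{7/2}}\Bigr)<0.36<\frac1e .
\]
By~\eqref{eq:decoupling}, $\Pr[\abs Z\ge\eps]\le e^{-p}+\gamma=\delta+\gamma$.
\end{proof}

For Lemma~\ref{lem:main} we need one fact about arbitrary random vectors.

\begin{lemma}\label{lem:gaussian}
Let $p\ge2$, and let $b$ be a random vector in $\R^m$ with $\lVert\ip vb\rVert_p\le\kappa\abs v_2$ for every $v\in\R^m$. Then for every integer $k\ge1$ and every $0<\theta\le1$,
\[
\pn{\abs b_{(k)}}p\le\theta^{-k/p}\sqrt{2e(1+\theta m/p)}\;\kappa .
\]
\end{lemma}

\begin{proof}
Independently of $b$, let $S$ contain each of the $m$ coordinates independently with probability $\theta$. Let $g$ have independent standard Gaussian coordinates on $S$ and be zero elsewhere.

Fix $b$. Given $S$, the variable $\ip gb$ is a centered Gaussian with standard deviation $\abs{b_S}_2$. With probability at least $\theta^k$, the set $S$ contains a maximizing set in the definition of $\abs b_{(k)}$, and then $\abs{b_S}_2\ge\abs b_{(k)}$. With~\eqref{eq:gauss}, this gives the first inequality in
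\begin{equation}\label{eq:twoways}
\theta^{k/p}\sqrt{p/e}\;\pn{\abs b_{(k)}}p\;\le\;\pn{\ip gb}p\;\le\;\kappa\,\pn{\abs g_2}p .
\end{equation}
The second inequality follows by fixing $g$ instead and applying the hypothesis with $v=g$.

It remains to bound $\abs g_2$. Since $\E e^{\abs g_2^2/4}=(1-\theta+\sqrt2\,\theta)^m\le e^{\theta m/2}$, the variable $Y=\abs g_2^2-2\theta m$ satisfies $\E e^{Y/4}\le1$. As $Y\le2p\,e^{Y/(2p)}$, we obtain
\[
\pn{\abs g_2}p^2=\pn{\abs g_2^2}{p/2}\le2\theta m+2p\,\pn{e^{Y/(2p)}}{p/2}\le2(\theta m+p).
\]
Substituting this in~\eqref{eq:twoways} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By scaling we may assume $\abs w_2=1$, so that $\abs w_\infty\le1$. Put
\[
k=\max\{1,\lfloor p/\ell\rfloor\},\qquad
\rho=\abs b_{(k)}/\sqrt k,\qquad
D=\sqrt{1+mq^2/p}.
\]
We must show that $\lVert\ip ab\rVert_p\le43L^{3/2}pD$.

Fix $(h',\sigma')$, and let $J$ index the $k$ largest coordinates of $b$ in absolute value, or all coordinates if $k>m$. Then $\abs{b_J}_2=\sqrt k\rho$ and $\abs{b-b_J}_\infty\le\rho$. Apply~\eqref{eq:c2} with $v=b_J$, and apply~\eqref{eq:c1} and~\eqref{eq:psi} with $v=b-b_J$. This bounds the conditional $p$-norm of $\ip ab$ by
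\[
\sqrt{Lpk/\ell}\;\rho+\frac{Lp}{2e}\,\rho+\frac12\sqrt{Lpq}\;\abs b_2 .
\]
Both $k$ and $p/\ell$ are at most $3p/2$, and $\frac32+\frac1{2e}<1.7$. Moreover, $q<\ell$, so~\eqref{eq:c3} gives $q\lVert\abs b_2\rVert_p^2\le L(qs+p)=LpD^2$. Taking the $p$-norm over $(h',\sigma')$, we find
\begin{equation}\label{eq:split}
\pn{\ip ab}p\le1.7\,Lp\,\lVert\rho\rVert_p+\tfrac12LpD .
\end{equation}

We claim that $\lVert\rho\rVert_p\le25\sqrt L\,D$. If $p\ge\ell$, then $p/(2\ell)\le k\le p/\ell$. By~\eqref{eq:c2}, Lemma~\ref{lem:gaussian} applies to $b$ with $\kappa=\sqrt{Lp/\ell}\le\sqrt{2Lk}$. Taking $\theta=q^2=e^{-2\ell}$, we have $\theta^{-k/p}\le e^2$, and hence
\[
\lVert\rho\rVert_p\le e^2\cdot\sqrt{2e}\,D\cdot\sqrt{2L}=2e^{5/2}\sqrt L\,D\le25\sqrt L\,D .
\]
If $p<\ell$, then $\rho=\abs b_\infty$ and $p\le\log m$, so~\eqref{eq:c4} applies. Since $\log m=2\ell+\log(mq^2)\le2\ell+mq^2$, it gives
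\[
\lVert\rho\rVert_p\le e\sqrt{L(2+mq^2/\ell)}\le e\sqrt{2L}\,D\le25\sqrt L\,D .
\]
This proves the claim. Inserting it in~\eqref{eq:split} yields $\lVert\ip ab\rVert_p\le(42.5+0.5)L^{3/2}pD$, as required.
\end{proof}

\end{document}
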